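\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\edge}[2]{\langle #1,#2\rangle}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cE}{\mathcal E}
\newcommand{\Ex}{\mathbf E}

\title{On the Extremal Configurations for the Caccetta--H\"aggkvist Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
According to the Caccetta--H\"aggkvist conjecture, an $n$-vertex digraph with no
directed cycle of length at most $\ell$ has a vertex of outdegree at most
$(n-1)/\ell$. The known extremal configurations are iterated substitutions of powers
of directed cycles. We give several intrinsic characterizations of this family.

For $\ell=3$ we prove the conjecture, together with the completeness of the known list,
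for oriented graphs whose edges can be fractionally paired off as opposite sides of
directed 4-cycles. All known extremal configurations have this property, and it forbids
no further induced subgraph. We also show, with no assumption on degrees or density,
that these configurations are exactly the triangle-free oriented graphs without
dominated edges in which no vertex can trade in-neighbors for a larger number of
out-neighbors. For every $\ell\ge3$ we prove that the list is complete among digraphs
in which every vertex lies on $(n-1)/\ell$ openly disjoint cycles. The unrestricted
conjecture remains open.
\end{abstract}

\section{Introduction}\label{intro}

When an extremal problem has many conjectured solutions, it is useful to know what
singles them out. A property that they all share, and that by itself forces both the
bound and the list of equality cases, says what any counterexample and any new extremal
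example must violate. In this paper we find such properties for the
Caccetta--H\"aggkvist conjecture.

Call a digraph {\em $\ell$-free} if it has no directed cycle of length at most $\ell$.
Caccetta and H\"aggkvist \cite{CaH} conjectured that an $\ell$-free digraph on $n$
vertices has a vertex of outdegree at most $(n-1)/\ell$. The regular case had been
proposed earlier by Behzad, Chartrand and Wall \cite{BCW}. For $\ell=3$ the best
published upper bound on the minimum outdegree is $0.3465n$ \cite{HKN}, and $0.3388n$
has been announced by de Joannis de Verclos, Sereni and Volec. We refer to \cite{AGHL}
for recent work on larger $\ell$ and on bipartite digraphs. Seymour's second
neighborhood conjecture was recently proved by OpenAI \cite{OAI}, with other proofs in
\cite{BCCT,CFZ}. It implies the case $\ell=3$ when all indegrees are also at least
$n/3$.

Much less is known about equality. Bondy \cite{Bon} noticed that the examples of
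\cite{BCW} can be combined by lexicographic products. Razborov \cite{Raz} extended this
construction to the list that we call $\cE_3$. He then proved the case $\ell=3$ for
oriented graphs that avoid three induced subgraphs absent from the list, and asked for
this restriction to be removed. His theorem does not describe the equality cases. The
closest classification that we know of concerns Cayley digraphs of abelian groups and
rests on Kemperman's theorem \cite{GKZ}.

\medskip
We use no forbidden subgraphs. Our first result (Theorem \ref{main}) proves the bound
for $\ell=3$, and shows that $\cE_3$ is the complete list of equality cases, when the
edges can be paired along directed 4-cycles. Our second result (Theorem
\ref{characterization}) identifies $\cE_3$ with the set of local maxima of the number
of edges, once dominated edges are excluded. Its weighted form (Theorem \ref{weighted})
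shows that a smallest weighted counterexample cannot be a local maximum of any product
weighting of its edges. The equality statements rest on a structure theorem valid for
all $\ell\ge3$ (Theorem \ref{flowers}).

These results fall short of the conjecture. We do not improve the constants quoted
above, and we do not prove that the list is complete without an extra hypothesis, even
for regular orgraphs.

Our main tool, Lemma \ref{key}, compares the two diagonals of directed 4-cycles. The
idea of playing matchings in the rows of $V\times V$ against matchings in its columns
comes from the proofs of Seymour's conjecture \cite{OAI,BCCT}. Those proofs use linear
algebra or induction. We use a convex minimization and Lehman's inequality for resistor
networks \cite{Leh}. This gives a pointwise bound that allows arbitrary weights and
whose equality case can be read off. The structure theorem uses atoms, in the manner of
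Hamidoune \cite{Ham} and Mader \cite{Mad}, and the count of transitive triangles from
Shen's argument \cite{She}. Stationary distributions of random walks have been used for
the bipartite case of the conjecture by Ning (see \cite{AGHL}).

\section{Extremal configurations}\label{description}

Digraphs are finite and nonempty, without loops or parallel edges. Paths and cycles are
directed. An {\em orgraph} is a 2-free digraph. We write $V,E,n$ for the vertex set,
the edge set and the order of a digraph $\Gamma$, and $[k]=\{1,\dots,k\}$. We write
$x\to y$ if $\edge xy\in E$. A set $S$ {\em dominates} a set $S'$, written
$S\Rightarrow S'$, if $x\to y$ for all $x\in S$ and $y\in S'$. The {\em boundary}
$\partial S$ consists of the vertices outside $S$ that have an in-neighbor in $S$. A
{\em matching from $S$ to $S'$} is a set of disjoint edges with tails in $S$ and heads
in $S'$.

In an orgraph the vertices other than $x$ split into three sets: the out-neighbors
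$A(x)$, the non-neighbors $B(x)$ and the in-neighbors $C(x)$. We put
$\delta^+=\min_x|A(x)|$ and $N=\{(x,y):y\in B(x)\}$, so that
\begin{equation}\label{pairs}
2|E|+|N|=n(n-1).
\end{equation}
In a 3-free orgraph both diagonals of a 4-cycle belong to $N$.

The class $\cE_\ell$ is defined recursively. It contains the one-vertex digraph. Given
$h\ge1$ and disjoint digraphs $\Gamma_t\in\cE_\ell$ $(t\in\mathbb Z_{\ell h+1})$ of the
same order, we add all edges from $\Gamma_t$ to $\Gamma_{t+k}$ for all $t$ and all
$k\in[h]$, and put the result into $\cE_\ell$. This class is closed under reversing all
edges. The members of $\cE_3$ are the finite unweighted configurations of
\cite[\S2]{Raz}.

A {\em $d$-flower at $x$} is a family of $d$ cycles through $x$, called {\em petals},
that are pairwise disjoint apart from $x$.

\begin{claim}\label{list_flowers}
Every $\Gamma\in\cE_\ell$ is $\ell$-free, has $\ell d+1$ vertices for some integer $d$,
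and has a $d$-flower at every vertex.
\end{claim}
\begin{proof}
We use induction. Let the parts $\Gamma_t$ have $m=\ell e+1$ vertices. Then
$n=\ell d+1$ with $d=hm+e$. A cycle of length at most $\ell$ advances by at most
$\ell h$ parts, so it would have to stay inside one part. For $x$ in $\Gamma_0$, take an
$e$-flower inside $\Gamma_0$. For each $k\in[h]$ add $m$ petals that run through
$\Gamma_k,\Gamma_{k+h},\dots,\Gamma_{k+(\ell-1)h}$.
\end{proof}

We now define three properties of a 3-free orgraph.

Two edges $\edge jx$ and $\edge iy$ are {\em opposite} if $j\to x\to i\to y\to j$ is a
4-cycle. A function $\sigma\ge0$ on $E$ is {\em paired} if
$\sigma(f)=\sum_g p(f,g)$ for some symmetric function $p\ge0$ supported on pairs of
opposite edges. For example, the constant function 1 is paired if $E$ can be
fractionally decomposed into 4-cycles. Every 3-free orgraph is an induced subgraph of a
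3-free orgraph with this property: complete each edge to a 4-cycle with two new vertices.

An edge $\edge jx$ is {\em dominated} if $C(j)\subseteq C(x)$, and $\Gamma$ is
{\em reduced} if it has no dominated edge. Equivalently, every $j\in C(x)$ has an
in-neighbor in $B(x)$. An orgraph with all indegrees equal is reduced.

Given $x$ and $Y\subseteq B(x)$, we may add all edges from $x$ to $Y$ and delete all
edges from $C(x)\cap\partial Y$ to $x$. This operation, an {\em exchange}, preserves
3-freeness. We call $\Gamma$ {\em locally maximal} if no exchange increases the number
of edges.

\begin{claim}\label{list_properties}
Let $\Gamma\in\cE_3$. For every $x$ there are perfect matchings from $A(x)$ to $B(x)$
and from $B(x)$ to $C(x)$. Moreover, $\Gamma$ is reduced and locally maximal, and the
constant function $1$ is paired.
\end{claim}
\begin{proof}
The petals of the flower from Claim \ref{list_flowers} are 4-cycles covering $V$, and
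they give the two matchings. The second matching shows that $\Gamma$ is reduced and that
$|C(x)\cap\partial Y|\ge|Y|$ for all $Y\subseteq B(x)$. Let $j(x,y)\in C(x)$ be the
partner of $y\in B(x)$. Then $(x,y)\mapsto\edge{j(x,y)}x$ is a bijection from $N$ to
$E$, and the images of $(x,y)$ and $(y,x)$ are opposite.
\end{proof}

\section{Main results}\label{results}

\begin{theorem}\label{main}
Let $\Gamma$ be a 3-free orgraph on $n$ vertices.
\begin{enumerate}
\item[(a)] If the constant function $1$ is paired, then $|E|\le n(n-1)/3$, with
equality if and only if $\Gamma\in\cE_3$.
\item[(b)] Assume $\delta^+\ge1$, and let $\pi$ be a stationary distribution of the
walk that moves to a uniformly random out-neighbor. If $\sigma(j,x)=\pi(j)/|A(j)|$ is
paired, then $\delta^+\le(n-1)/3$.
\end{enumerate}
\end{theorem}

Part (a) bounds the average outdegree, which is impossible in general because of
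transitive tournaments.

Following \cite{BLP}, call a vertex $x$ of a 3-free orgraph a {\em strong Seymour
vertex} if some matching from $A(x)$ to $B(x)$ covers $A(x)$.

\begin{theorem}\label{characterization}
For a 3-free orgraph $\Gamma$ on $n$ vertices the following are equivalent.
\begin{enumerate}
\item[(i)] $\Gamma\in\cE_3$.
\item[(ii)] $\Gamma$ is reduced and locally maximal.
\item[(iii)] $\delta^+\ge(n-1)/3$, and every vertex is a strong Seymour vertex.
\end{enumerate}
\end{theorem}

Condition (ii) does not mention degrees. It nevertheless forces $n\equiv1\pmod 3$ and
makes all indegrees and outdegrees equal to $(n-1)/3$. The bound survives when the edges
are weighted.

\begin{theorem}\label{weighted}
Let $\Gamma$ be a reduced 3-free orgraph, and let $\mu,\nu$ be positive functions on
$V$. Assume that no exchange increases $\sum_{\edge jx\in E}\nu(j)\mu(x)$. Then some
vertex $x$ satisfies $\mu(A(x))\le(\mu(V)-\mu(x))/3$.
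\end{theorem}

If the conjecture fails for $\ell=3$, then the lexicographic square of a counterexample
has minimum outdegree greater than a third of its order. So there is a {\em weighted
counterexample}, that is, a 3-free orgraph with positive weights such that
$\mu(A(x))>\mu(V)/3$ for all $x$. One with the fewest vertices is reduced: if
$\edge jx$ is dominated, we can move the weight of $j$ to $x$ and delete $j$. By Theorem
\ref{weighted}, it admits a profitable exchange for every choice of $\nu$.

The equality statements above are derived from the next theorem.

\begin{theorem}\label{flowers}
Let $\ell\ge3$. An $\ell$-free digraph on $\ell d+1$ vertices has a $d$-flower at every
vertex if and only if it belongs to $\cE_\ell$.
\end{theorem}

Mader \cite{Mad} proved that a finite vertex-transitive digraph of outdegree $d$ has a
$d$-flower at every vertex, although general regular digraphs need not have one. So
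Theorem \ref{flowers} includes the vertex-transitive equality cases for all $\ell\ge3$.
The Paley tournament on seven vertices shows that it fails for $\ell=2$.

\section{Routings}\label{routings}

In this section and the next, $\Gamma$ is a 3-free orgraph.

A vertex $y$ is {\em admissible} for an edge $\edge jx$ if $y\in B(x)$ and $y\to j$. A
{\em routing} of $F\subseteq E$ assigns to each $\edge jx\in F$ a probability
distribution $\phi(\cdot\mid j,x)$ on its admissible vertices. All other values of
$\phi$ are 0. Given a positive function $\sigma$ on $F$, the {\em load} of $\phi$ is
\[
r(x,y)=\sum_j\sigma(j,x)\,\phi(y\mid j,x)\qquad((x,y)\in N).
\]
A reduced orgraph has a routing of all its edges. If $\sigma$ is paired by $p$, then
\[
\phi(y\mid j,x)=\frac1{\sigma(j,x)}\sum_i p(\edge jx,\edge iy)
\]
is a routing of the support of $\sigma$, and its load is symmetric.

For a routing $\phi$ and vertices $i,j$ we put
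\[
\Lambda(i,j)=\sum_{x,y}\phi(y\mid j,x)\,\phi(x\mid i,y).
\]
A nonzero term comes from a 4-cycle $j\to x\to i\to y\to j$. Hence $\Lambda$ vanishes
outside $N$.

\begin{claim}[Lehman's inequality]\label{lehman}
Let $w(x,y)$ be a positive matrix, and put $R_x=\sum_y w(x,y)$ and
$S_y=\sum_x 1/w(x,y)$. Then $\sum_{x,y}1/(R_xS_y)\le1$.
\end{claim}
\begin{proof}
Let $c=\sum_x1/R_x$. By Cauchy--Schwarz, $c^2/S_y\le\sum_x w(x,y)/R_x^2$ for every $y$.
Summing over $y$ gives $c^2\sum_y1/S_y\le c$.
\end{proof}

\begin{lemma}\label{key}
Let $\sigma$ be positive on $F\subseteq E$, and let $\phi_0$ be a routing of $F$ with
load $r_0$. Then there is a routing $\phi$ of $F$, with load $r$, such that $r-r_0$ is
symmetric and $\Lambda(i,j)\le1$ for all $i,j$.
\end{lemma}
\begin{proof}
For an antisymmetric function $u:N\to\mathbb R$, define a routing by
\[
\phi_u(y\mid j,x)=\frac{\exp u(x,y)}{\sum_{y'}\exp u(x,y')},
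\]
where $y$ and $y'$ are admissible for $\edge jx\in F$. Let $r_u$ be its load.

We first check that $\phi_u$ satisfies $\Lambda\le1$. Fix $i,j$, and put
$X=A(j)\cap C(i)$ and $Y=A(i)\cap C(j)$. We may assume that both sets are nonempty. For
all $x\in X$ and $y\in Y$, the vertices $j,x,i,y$ form a 4-cycle. So $y$ is admissible
for $\edge jx$ and $x$ is admissible for $\edge iy$. Let $w=\exp u$ on $X\times Y$, and
define $R_x,S_y$ as in Claim \ref{lehman}. Dropping terms from the denominators and
using $u(y,x)=-u(x,y)$, we get
\[
\phi_u(y\mid j,x)\le\frac{w(x,y)}{R_x},\qquad
\phi_u(x\mid i,y)\le\frac1{w(x,y)S_y}.
\]
Claim \ref{lehman} now gives $\Lambda(i,j)\le1$.

It remains to choose $u$. On the space of antisymmetric functions consider
\[
\Psi(u)=\sum_{\edge jx\in F}\sigma(j,x)
\Bigl(\log\sum_y\exp u(x,y)-\sum_y\phi_0(y\mid j,x)\,u(x,y)\Bigr),
\]
where $y$ runs over the admissible vertices. Every term is nonnegative. The derivative
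of $\Psi$ in the direction that raises $u(x,y)$ and lowers $u(y,x)$ equals
\begin{equation}\label{gradient}
(r_u-r_0)(x,y)-(r_u-r_0)(y,x).
\end{equation}
Let $u_\varepsilon$ minimize $\Psi(u)+\varepsilon\|u\|^2$. Then
$\varepsilon\|u_\varepsilon\|^2\le\Psi(0)$. The gradient of $\Psi$ at $u_\varepsilon$ is
$-2\varepsilon u_\varepsilon$, so its norm is at most $2\sqrt{\varepsilon\Psi(0)}$. Thus
\eqref{gradient} tends to 0 as $\varepsilon\to0$. Routings of $F$ form a compact set, and
any limit point $\phi$ of $\phi_{u_\varepsilon}$ has both required properties.
\end{proof}

The next claim is the link to Theorem \ref{flowers}. It shows that tightness on the
in-side of every vertex forces a matching on the out-side too.

\begin{claim}\label{tight}
Let $\sigma\equiv1$. If some routing of all edges has $r\equiv1$ and $\Lambda\le1$,
then $\Gamma\in\cE_3$.
\end{claim}
\begin{proof}
We have $\sum_N\Lambda(i,j)=\sum_N r(x,y)r(y,x)=|N|$, so $\Lambda\equiv1$ on $N$.

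For fixed $x$, the numbers $\phi(y\mid j,x)$ form a fractional perfect matching from
$B(x)$ to $C(x)$. For fixed $j$, put
\[
M(x,i)=\sum_y\phi(y\mid j,x)\,\phi(x\mid i,y)\qquad(x\in A(j),\ i\in B(j)).
\]
This vanishes unless $x\to i$. Furthermore,
\[
\sum_xM(x,i)=\Lambda(i,j)=1,\qquad
\sum_iM(x,i)=\sum_y\phi(y\mid j,x)\,r(y,x)=1.
\]
So $M$ is a fractional perfect matching from $A(j)$ to $B(j)$.

By Hall's theorem, every vertex $x$ has perfect matchings from $A(x)$ to $B(x)$ and from
$B(x)$ to $C(x)$. Hence $n=3d+1$ for an integer $d$, and the two matchings form a
$d$-flower at $x$. Theorem \ref{flowers} applies.
\end{proof}

\section{Proofs of Theorems \ref{main}, \ref{characterization} and \ref{weighted}}

We write $H$ for Shannon entropy, with natural logarithms.

\begin{proof}[Proof of Theorem \ref{main}]
In both parts we start from a routing with symmetric load. Lemma \ref{key} gives a
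routing $\phi$ with symmetric load $r$ and with $\Lambda\le1$.

(a) Here $\sum_N r=|E|$, and
\[
\sum_N r(x,y)^2=\sum_N r(x,y)r(y,x)=\sum_N\Lambda(i,j)\le|N|.
\]
Cauchy--Schwarz gives $|E|\le|N|$, and \eqref{pairs} gives $|E|\le n(n-1)/3$. In the
case of equality $r\equiv1$, so $\Gamma\in\cE_3$ by Claim \ref{tight}. Conversely,
members of $\cE_3$ have $n(n-1)/3$ edges by Claim \ref{list_properties}.

(b) Now $\sigma$ is a probability distribution on edges, and both ends of a
$\sigma$-random edge have law $\pi$. Choose a random 4-cycle $(j,x,i,y)$ with probability
\[
\frac{\sigma(j,x)\phi(y\mid j,x)\cdot\sigma(i,y)\phi(x\mid i,y)}{r(x,y)}
\]
when $r(x,y)>0$, and with probability 0 otherwise. Since $r$ is symmetric, $(x,y)$ has
law $r$, and both $\edge jx$ and $\edge iy$ have law $\sigma$. Let $q$ be the law of
$(i,j)$. Then
\[
\Ex\,\frac{r(x,y)\,q(i,j)}{\sigma(j,x)\,\sigma(i,y)}\le\sum_{i,j}q(i,j)\Lambda(i,j)\le1,
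\]
and Jensen's inequality gives $H(r)+H(q)\ge2H(\sigma)$.

Put $\eta=H(\sigma)-H(\pi)=\Ex\log|A(x)|$, so that $\eta\ge\log\delta^+$. All four
vertices have law $\pi$, and both $r$ and $q$ are supported on $N$. So $H(r)$ and $H(q)$
are at most $H(\pi)+\Ex\log|B(x)|$, which gives $\eta\le\Ex\log|B(x)|$. Also
$\eta=H(j\mid x)\le\Ex\log|C(x)|$. By concavity of the logarithm, each of $|A(x)|$,
$|B(x)|$, $|C(x)|$ has expectation at least $\delta^+$. Their sum is $n-1$.
\end{proof}

For the other two theorems we give the edge $\edge jx$ the weight
$\sigma(j,x)=\nu(j)\mu(x)$. To a routing of all edges we attach the function
\[
\theta(x,y)=\frac{r(x,y)}{\mu(x)\mu(y)}=\frac1{\mu(y)}\sum_j\nu(j)\,\phi(y\mid j,x).
\]

\begin{claim}\label{slopes}
Under the assumptions of Theorem \ref{weighted}, there is a routing of all edges with
$\Lambda\le1$ and $\theta(x,y)=\nu(x)/\mu(x)$ for all $(x,y)\in N$.
\end{claim}
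\begin{proof}
The assumption on exchanges says that
\begin{equation}\label{hall}
\nu(x)\mu(Y)\le\mu(x)\,\nu(C(x)\cap\partial Y)\qquad(x\in V,\ Y\subseteq B(x)).
\end{equation}
Routings of all edges form a nonempty compact convex set. Let $\phi_0$, with function
$\theta_0$, minimize $\sum_N\mu(x)\mu(y)\theta(x,y)^2$. By first-order optimality, every
routing satisfies
\begin{equation}\label{firstorder}
\sum_N\mu(x)\mu(y)\,\theta_0(x,y)\,(\theta-\theta_0)(x,y)\ge0.
\end{equation}
In particular, $\phi_0(\cdot\mid j,x)$ is supported on those admissible $y$ for which
$\theta_0(x,y)$ is smallest.

Fix $x$ with $B(x)\ne\emptyset$. Let $t$ be the minimum of $\theta_0(x,\cdot)$, and let
$Y\subseteq B(x)$ be the set on which it is attained. For $j\in C(x)\cap\partial Y$ the
edge $\edge jx$ is routed entirely into $Y$, and no other edge with head $x$ can use
$Y$. Hence $t\mu(Y)=\nu(C(x)\cap\partial Y)$, and \eqref{hall} gives
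\begin{equation}\label{lower}
\theta_0(x,y)\ge\nu(x)/\mu(x)\qquad((x,y)\in N).
\end{equation}

Apply Lemma \ref{key} to $\phi_0$. The resulting routing has $\Lambda\le1$, and
$\Delta=\theta-\theta_0$ is symmetric. Therefore
\begin{align*}
\sum_N\nu(i)\nu(j)
&\ge\sum_N\nu(i)\nu(j)\Lambda(i,j)=\sum_N\mu(x)\mu(y)\,\theta(x,y)\theta(y,x)\\
&=\sum_N\mu(x)\mu(y)\Bigl(\theta_0(x,y)\theta_0(y,x)+2\theta_0(x,y)\Delta(x,y)
  +\Delta(x,y)^2\Bigr)\\
&\ge\sum_N\nu(x)\nu(y),
\end{align*}
where the last step uses \eqref{firstorder} and \eqref{lower}. The two ends of this
chain are equal. So $\Delta=0$, and \eqref{lower} is an equality everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{characterization}]
Claim \ref{list_properties} shows that (i) implies (ii) and (iii). If (ii) holds, apply
Claim \ref{slopes} with $\mu=\nu\equiv1$. It gives a routing with $r\equiv1$ and
$\Lambda\le1$, and Claim \ref{tight} gives (i).

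Assume (iii). Then $|N|\ge|E|\ge n(n-1)/3$, and by \eqref{pairs} both inequalities are
equalities. So every matching from $A(x)$ to $B(x)$ provided by (iii) is perfect. This
makes the reverse of $\Gamma$ reduced and locally maximal. Hence the reverse belongs to
$\cE_3$, and so does $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weighted}]
Multiply the identity of Claim \ref{slopes} by $\mu(y)$ and sum over $y\in B(x)$. This
gives
\begin{equation}\label{balance}
\frac{\nu(C(x))}{\nu(x)}=\frac{\mu(B(x))}{\mu(x)}\qquad(x\in V).
\end{equation}
We may assume that every vertex has an out-neighbor. Consider the walk that moves from
$j$ to $x\in A(j)$ with probability $\mu(x)/\mu(A(j))$, and let $\edge jx$ be one step of
a stationary version of it. As $j$ and $x$ have the same law,
\[
H(j\mid x)=H(x\mid j)=\Ex\log\frac{\mu(A(x))}{\mu(x)}.
\]
For any positive function $\omega$ on $V$, Gibbs' inequality gives
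\[
H(j\mid x)\le\Ex\log\frac{\omega(C(x))}{\omega(j)}=\Ex\log\frac{\omega(C(x))}{\omega(x)}.
\]
With $\omega=\mu$ we get $\Ex\log\mu(C(x))\ge\Ex\log\mu(A(x))$. With $\omega=\nu$ and
\eqref{balance} we get $\Ex\log\mu(B(x))\ge\Ex\log\mu(A(x))$. So some $x$ has
$\mu(B(x))\mu(C(x))\ge\mu(A(x))^2$. For this vertex
$\mu(B(x))+\mu(C(x))\ge2\mu(A(x))$, as required.
\end{proof}

\section{Proof of Theorem \ref{flowers}}

This section does not use Sections 4 and 5. One direction is Claim \ref{list_flowers}.
For the other, let $\Gamma$ be $\ell$-free on $n=\ell d+1$ vertices, and fix a $d$-flower
at each vertex. We use induction on $n$ and may assume $d\ge1$.

A petal at $x$ has at least $\ell$ vertices besides $x$. So it has exactly $\ell$, and
the petals cover $V$. Write them as
\[
x\to x^1_k\to x^2_k\to\dots\to x^\ell_k\to x\qquad(k\in[d]).
\]
We call $x^1_k$, $x^2_k$ and $x^\ell_k$ the first, second and last vertices of the petal.
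There is no closed walk of positive length at most $\ell$. Hence $\dist(x,x^i_k)=i$ and
\begin{equation}\label{distance}
\dist(x,y)+\dist(y,x)=\ell+1\qquad(x\ne y).
\end{equation}
Thus $\Gamma$ is strongly connected, and the layer $L_i(x)=\{x^i_k:k\in[d]\}$ is the set
of all vertices at distance $i$ from $x$. In particular, $A(x)=L_1(x)$ and
$C(x)=L_\ell(x)$.

\begin{claim}\label{preorder}
For a vertex $x$ and $k,s\in[d]$, the following are equivalent:
\[
x^1_s\to x^2_k;\qquad x^\ell_k\not\to x^1_s;\qquad x^{\ell-1}_s\to x^\ell_k.
\]
The relation $k\preceq s$ that they define is reflexive and transitive.
\end{claim}
\begin{proof}
The first condition gives a path of length $\ell-1$ from $x^1_s$ to $x^\ell_k$, so it
implies the second. Put $z=x^1_s$. The first condition holds for
$d-|A(x)\cap A(z)|$ values of $k$, and the second for $d-|C(x)\cap C(z)|$ values. So
$|A(x)\cap A(z)|\ge|C(x)\cap C(z)|$ for every edge $\edge xz$. Summed over all edges,
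both sides count the transitive triangles of $\Gamma$. Hence equality always holds, and
the first two conditions are equivalent. The same argument in the reverse of $\Gamma$
shows that the last two are equivalent.

Reflexivity is clear. If $k\preceq s\preceq p$, then, since $\ell\ge3$, we have the walk
$x^1_p\to x^2_s\to\dots\to x^{\ell-1}_s\to x^\ell_k$ of length $\ell-1$. So
$x^\ell_k\not\to x^1_p$.
\end{proof}

The function $S\mapsto|\partial S|$ is submodular, because $|S\cup\partial S|$ is. Call
$S$ {\em proper} if $S\ne\emptyset$ and $S\cup\partial S\ne V$. Let $\kappa$ be the
smallest size of the boundary of a proper set. Single vertices are proper, so
$1\le\kappa\le d$. A proper set with boundary of size $\kappa$ is a {\em fragment}.

If $S$ is a fragment, then $V\setminus(S\cup\partial S)$ is a proper set in the reverse
of $\Gamma$, with boundary inside $\partial S$. By symmetry, the reverse has the same
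value of $\kappa$, and this set is one of its fragments. Let $m$ be the smallest size of
a fragment in $\Gamma$ or in its reverse. We may assume that it is attained in $\Gamma$.
Fragments of $\Gamma$ of size $m$ are called {\em atoms}. We put $e=d-\kappa$.

\begin{claim}\label{module}
Let $Z$ be an atom and $T=\partial Z$. There is a set $W$ of $\kappa$ vertices such that
$W\Rightarrow Z\Rightarrow T$, and there are no other edges between $Z$ and
$V\setminus Z$. For $z\in Z$, exactly $e$ petals at $z$ lie inside $Z$, and the other
$\kappa$ petals meet $Z$ only in $z$. Consequently $n=m+\ell\kappa$, and the digraph
induced by $Z$ belongs to $\cE_\ell$.
\end{claim}
\begin{proof}
Let $X=V\setminus(Z\cup T)$. Since $|X|\ge m$, we have $2|X|\ge n-\kappa>2d$.

We first show that for $y\in X$ the distance $\dist(y,z)$ does not depend on $z\in Z$.
Let $i$ be its minimum. As $Z\cap C(y)=\emptyset$, we have $i\le\ell-1$. The ball
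$S=\{v:\dist(y,v)\le i\}$ has $|\partial S|=d$. The set $S\cup Z$ contains $y$ and avoids
$C(y)$. So every petal at $y$ meets its boundary, and $|\partial(S\cup Z)|\ge d$.
Submodularity gives $|\partial(S\cap Z)|\le\kappa$. The set $S\cap Z$ is proper, so it is
a fragment, and the minimality of $Z$ gives $Z\subseteq S$.

By \eqref{distance}, $\dist(z,y)$ does not depend on $z\in Z$ either. Hence
$U=X\cap\partial T$ is contained in $L_2(z)$ for every $z\in Z$. Also $|U|\ge\kappa$,
since either $U=X$, or $Z\cup T$ is a proper set with boundary $U$. There are no edges
from $Z$ to $X$, so the $|U|$ petals at $z$ that meet $U$ have their first vertices in
$T$. As $|T|=\kappa$, we get $Z\Rightarrow T$.

Let $W$ be the set of vertices outside $Z$ with an out-neighbor in $Z$. Then
$W\subseteq X$, and so $W\Rightarrow Z$. Inside $Z$, all outdegrees equal $d-\kappa$ and
all indegrees equal $d-|W|$. Therefore $|W|=\kappa$.

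A petal at $z$ can leave $Z$ only into $T\subseteq L_1(z)$, that is, at its first step.
It can enter $Z$ only from $W\subseteq L_\ell(z)$, that is, at its last step. This proves
the statement about petals. It follows that $m=\ell e+1$ and $n=m+\ell\kappa$, and the
induction hypothesis applies to $Z$.
\end{proof}

\begin{claim}\label{successor}
For every atom $Z$ there is an atom $Z'\subseteq\partial Z$ such that
\begin{enumerate}
\item[(a)] $\partial Z\setminus Z'\subseteq\partial Z'$;
\item[(b)] every vertex that dominates $Z$ and has an out-neighbor in $\partial Z$
dominates $Z'$.
\end{enumerate}
\end{claim}
\begin{proof}
Fix $z\in Z$, and number the petals at $z$ so that those leaving $Z$ have indices in
$[\kappa]$. Put $a_k=z^1_k$ and $w_k=z^\ell_k$. Then $T=\{a_k:k\in[\kappa]\}$ and
$W=\{w_k:k\in[\kappa]\}$. Restrict the preorder of Claim \ref{preorder} at $z$ to
$[\kappa]$. For an equivalence class $\beta$ write $T_\beta=\{a_k:k\in\beta\}$ and
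$W_\beta=\{w_k:k\in\beta\}$.

Let $\beta$ be a minimal class. Then
$\partial T_\beta\subseteq(T\setminus T_\beta)\cup\{z^2_k:k\in\beta\}$. The right-hand
side has $\kappa$ elements, and $z\notin T_\beta\cup\partial T_\beta$. So $T_\beta$ is a
fragment and
\begin{equation}\label{covers}
T\setminus T_\beta\subseteq\partial T_\beta.
\end{equation}

We show that $\beta$ is the only minimal class. Suppose that $\gamma$ is another one. By
\eqref{covers} there is an edge $j\to a_k$ with $j\in T_\beta$ and $k\in\gamma$. We claim
that $j\to a_s$ for every $s\in\gamma$. Put $w=w_k$. By Claim \ref{preorder}, $w\to j$
and $w\not\to a_s$. Since $w\to z\to a_s$, the vertex $a_s$ is the second vertex of a
petal at $w$. Let $y$ be the last vertex of that petal, so that $\dist(a_s,y)=\ell-2$
and $y\to w$.

Then $\dist(z,y)\le\ell-1$ and $\dist(y,z)\le2$. Also $y\notin Z$, because $y\to w$ and
$w\notin Z\cup T$. By \eqref{distance}, $y=z^{\ell-1}_p$ for some $p\in[\kappa]$. Now
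$\dist(a_s,w_p)\le\ell-1$, so $w_p\not\to a_s$ and $p\preceq s$. By minimality
$p\in\gamma$, and hence $p\preceq k$. The walk $j\to a_k\to z^2_p\to\dots\to y$ has
length $\ell-1$, so $y\not\to j$. Claim \ref{preorder}, applied at the vertex $w$, gives
$j\to a_s$.

Thus a vertex of $T_\beta$ dominates $T_\gamma$. By symmetry a vertex of $T_\gamma$
dominates $T_\beta$, and we have a 2-cycle. This contradiction shows that $k\preceq s$
for all $k\in\beta$ and $s\in[\kappa]$.

Next we bound $|\beta|$. Let $w\in W_\beta$. By Claim \ref{preorder}, $w$ has no
out-neighbor in $T$, and $z^{\ell-1}_s\to w$ for all $s\in[\kappa]$. So each $z^i_s$ with
$s\in[\kappa]$ and $2\le i\le\ell-1$ reaches $w$ in at most $\ell-2$ steps, and is
therefore at distance at least 3 from $w$. It follows that
\[
Z\subseteq A(w)\subseteq Z\cup W,\qquad T\subseteq L_2(w)\subseteq T\cup W.
\]
In particular $|L_2(w)\cap W|=e$. These inclusions hold for every vertex of $W_\beta$.
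So if a petal at $w$ has its first vertex in $W_\beta$, then its second vertex lies in
$(Z\cup W)\cap L_2(w)\subseteq W$. Hence $|A(w)\cap W_\beta|\le e$, and
\[
d=|A(w)|\le m+e+(\kappa-|\beta|)=d+m-|\beta|.
\]
Thus $|\beta|\le m$, and $Z'=T_\beta$ is an atom.

Part (a) is \eqref{covers}. For (b), suppose that $w_k\to a_s$. Then $k\not\preceq s$,
so $k\notin\beta$. Therefore $k\not\preceq p$ for all $p\in\beta$, which means that $w_k$
dominates $Z'$.
\end{proof}

Claim \ref{successor} gives $m\le\kappa$, and this implies that distinct atoms are
disjoint. Indeed, suppose that atoms $Z$ and $Z^*$ meet. Their intersection is proper, so
submodularity gives $|\partial(Z\cup Z^*)|\le\kappa$. As $2m+\kappa\le n$, their union is
proper too. Submodularity now shows that $Z\cap Z^*$ is a fragment, so $Z=Z^*$.

Fix a successor $Z'$ for each atom $Z$. Iterating, we find a periodic sequence of atoms
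with $Z_{t+1}=Z_t'$. Fix $t$ and put
\[
R_k=\partial Z_t\setminus(Z_{t+1}\cup\dots\cup Z_{t+k})\qquad(k\ge0).
\]
We show by induction on $k\ge1$ that if $R_{k-1}\ne\emptyset$, then
\begin{equation}\label{peel}
Z_{t+k}\subseteq R_{k-1}\qquad\text{and}\qquad R_k\subseteq\partial Z_{t+k}.
\end{equation}
For $k=1$ this is Claim \ref{successor}(a). Suppose that \eqref{peel} holds up to $k$
and that $R_k\ne\emptyset$. Every vertex of $Z_t$ dominates $Z_{t+k}$ and has an
out-neighbor in $R_k\subseteq\partial Z_{t+k}$. By Claim \ref{successor}(b) it dominates
$Z_{t+k+1}$. For $1\le i<k$ we have $Z_{t+k}\subseteq R_i\subseteq\partial Z_{t+i}$, so
$Z_{t+i}\Rightarrow Z_{t+k}\Rightarrow Z_{t+k+1}$. Hence $Z_{t+k+1}$ is different from
$Z_{t+1},\dots,Z_{t+k}$, and so $Z_{t+k+1}\subseteq R_k$. The second inclusion in
\eqref{peel} for $k+1$ follows from Claim \ref{successor}(a).

We conclude that $h=\kappa/m$ is an integer and that
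\[
\partial Z_t=Z_{t+1}\cup\dots\cup Z_{t+h}\qquad\text{for all }t.
\]
No edge leaves the union of the sets $Z_t$, so by strong connectivity this union is $V$.
Since $n=m+\ell\kappa=(\ell h+1)m$, the sequence has period $\ell h+1$. By Claim
\ref{module}, each $Z_t$ induces a member of $\cE_\ell$ and dominates its boundary. Hence
$\Gamma\in\cE_\ell$, and Theorem \ref{flowers} is proved.

\bigskip
Two steps separate these results from the unrestricted statements for $\ell=3$. By Theorem
\ref{weighted}, the conjecture would follow if a weighted counterexample could be chosen
reduced and without profitable exchanges for some $\nu$. We cannot arrange this, because
an exchange gives its whole gain to one vertex and may lower the outdegrees of many
others. By Theorem \ref{characterization}, the completeness of $\cE_3$ is equivalent to
the statement that in a 3-free orgraph with $\delta^+=(n-1)/3$ every vertex is a strong
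Seymour vertex. We do not know how to prove this even for regular orgraphs.

\end{document}
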